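\documentclass[reqno,11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ps}{{\hat p}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{t_{\textsc{mix}}}

\title[Low-temperature random-cluster dynamics]
{Fast mixing of random-cluster dynamics at low temperatures via a first-moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
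The random-cluster Glauber dynamics and the Swendsen--Wang dynamics are standard samplers for the ferromagnetic Potts model. Blanca and Gheissari proved that at low temperatures they mix in $O(n\log n)$ and $O(n^2\log n)$ steps, respectively, on bounded-degree graphs that have stretched-exponential volume growth and a strong supercritical phase for independent percolation. By a different argument they obtained slightly weaker bounds on locally treelike graphs.

We give one short, elementary proof of both theorems. We enclose the disagreements of two coupled chains in a set that is driven by independent percolations, and a union bound shows that this set dies out exponentially fast. The proof needs no assumption on volume growth or local structure, and it uses the supercritical phase only through a first moment.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, $m$ edges and maximum degree at most $\Delta$. The ferromagnetic Potts model at inverse temperature $\beta>0$ gives a coloring $\sigma\in\{1,\dots,q\}^V$ probability
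\[
\mu(\sigma)\propto\exp\big(\beta\cdot\#\{\text{monochromatic edges of }\sigma\}\big)\,.
\]
For $q\ge3$ and large $\beta$, approximate sampling from $\mu$ is \#BIS-hard even on bounded-degree graphs~\cite{GSVY}. One therefore looks for conditions on $G$ under which the usual Markov chains converge quickly.

Two such chains come from the random-cluster representation of $\mu$. Put $p=1-\exp(-\beta)$. A step of the \emph{Swendsen--Wang (SW) dynamics} keeps each monochromatic edge independently with probability $p$, and then gives each component of the kept edges an independent uniform color. The \emph{FK dynamics} moves on sets $\omega\subset E$ of \emph{open} edges and is defined for real $q\ge1$. A step chooses a uniform edge $e$, makes it open with probability
\begin{equation}\label{eq:rule}
r_e(\omega)=\begin{cases}
p&\text{if the endpoints of $e$ are connected in }\omega\setminus\{e\}\,,\\
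\ps:=\frac{p}{p+q(1-p)}&\text{otherwise}\,,
\end{cases}
\end{equation}
and makes it closed with the remaining probability.

For $q=2$, both chains mix in polynomial time on all graphs~\cite{GJ}. For general $q$, fast mixing at low temperatures was established on $\mathbb Z^2$ by planar duality (see~\cite{BS}) and on $\mathbb Z^d$ by spatial mixing~\cite{GhS}. Blanca and Gheissari~\cite{BG} then found a criterion for general graphs in terms of independent percolation. More recently, the bound $n^{1+o(1)}$ for the FK dynamics on random regular graphs has been proved down to a sharp threshold in $p$~\cite{BGPZ,Li}, using recursions on trees. Our purpose is to give a simple proof of the criterion of~\cite{BG}. Like that paper, we treat $p$ close to $1$ but independent of $n$.

\subsection{Graphs with a strong supercritical phase}

We describe a percolation configuration by its set $F$ of \emph{closed} edges. Write $F\sim\Ber(\theta)$ if $F$ contains each edge independently with probability $\theta$, and write $\Pr_\theta$ and $\E_\theta$ for the law and expectation. For $A\subset V$, let $\partial A$ be the set of edges between $A$ and $V\setminus A$. For $v\in V$, let
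\[
L_v(F)=\max\big\{|A|:\ v\in A,\ A\text{ is connected in }G,\ |A|\le n/2,\ \partial A\subset F\big\}\,,
\]
with $L_v(F)=0$ if there is no such $A$.

\begin{definition}[{\cite[Definitions 1.1 and 1.2]{BG}}]
The graph $G$ has a \emph{strong supercritical phase} with parameters $\delta>0$ and $\tilde p\in(0,1)$ if
\[
\Pr_{1-\tilde p}(L_v\ge\ell)\le\exp(-\ell^{\delta/(1+\delta)})\qquad\text{for all $v\in V$ and $\ell\ge1/\delta$}\,.
\]
It has \emph{$\eta$-stretched-exponential volume growth} if each ball of radius $R\ge1/\eta$ has at most $\exp(R^\eta)$ vertices.
\end{definition}

The main theorem of Blanca and Gheissari is as follows.

\begin{theorem}[{\cite[Theorem 1.3 and Remark 1.7]{BG}}]\label{thm:BG}
There are $\eta_0(\delta)>0$ and $p_0(\Delta,q,\delta,\tilde p)<1$ with the following property. Let $G$ have a strong supercritical phase with parameters $\delta,\tilde p$, and $\eta$-stretched-exponential volume growth with $\eta\le\eta_0$. Then for $p\in[p_0,1)$, the SW dynamics mixes in $O(n^2\log n)$ steps (for integer $q\ge2$) and the FK dynamics mixes in $O(n\log n)$ steps (for real $q\ge1$).
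\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
Fix $\Delta$, $q\ge1$, $\theta\in(0,1)$ and $\chi>0$. There are $p_0<1$ and $C<\infty$, depending only on these four parameters, such that if
\begin{equation}\label{eq:hyp}
\max_{v\in V}\E_\theta[L_v]\le\chi\,,
\end{equation}
then for all $p\in[p_0,1)$:
\begin{enumerate}
\item The SW dynamics has $\tmix\le Cn^2\min\{\beta,\log n\}$, when $q\ge2$ is an integer.
\item The FK dynamics has $\tmix\le Cn\log n$.
\end{enumerate}
\end{theorem}

A strong supercritical phase gives~\eqref{eq:hyp} with $\theta=1-\tilde p$ and $\chi=1/\delta+\sum_{\ell\ge1}\exp(-\ell^{\delta/(1+\delta)})$. Thus Theorem~\ref{thm:main} implies Theorem~\ref{thm:BG}, and shows that its growth hypothesis is unnecessary.

\subsection{Locally treelike graphs and expanders}

The second fast mixing result of Blanca and Gheissari~\cite[Theorem 1.6]{BG} assumes an \emph{exponentially strong supercritical phase}. This means that $\Pr_{1-\tilde p}(L_v\ge\ell)\le\exp(-c_{\tilde p}\ell)$ for all $v$, $\ell$ and $\tilde p>\tilde p_0$, where $c_{\tilde p}\to\infty$ as $\tilde p\to1$. For locally treelike graphs of minimum degree $3$ with this property, it gives the bounds $O(n^{2+\epsilon})$ and $O(n^{1+\epsilon})$. Choosing $\tilde p$ with $c_{\tilde p}\ge1$ yields~\eqref{eq:hyp} with $\chi=1$, so we recover that result too, with fewer hypotheses and better bounds.

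\begin{cor}
Let $G$ have an exponentially strong supercritical phase. For $p\ge p_0(\Delta,q,\tilde p_0,(c_{\tilde p}))$, where $p_0<1$, the SW dynamics mixes in $O(n^2\log n)$ steps and the FK dynamics in $O(n\log n)$ steps.
\end{cor}

Theorem~\ref{thm:main} applies in particular to all bounded-degree expanders. At most $\Delta^{2\ell}$ connected sets of size $\ell$ contain a given vertex. So if $|\partial A|\ge\alpha|A|$ whenever $|A|\le n/2$, then $\E_\theta[L_v]\le\sum_\ell\ell(\Delta^2\theta^\alpha)^\ell\le2$ for $\theta=(2\Delta^2)^{-1/\alpha}$. Some assumption on $G$ is needed, by the slow mixing examples of~\cite[Theorem 1.8]{BG}, which we do not revisit.

\subsection{Proof ideas}

\subsubsection{The earlier arguments}
The only previous proof of Theorem~\ref{thm:BG} that we know is the original one~\cite[Sections 3--4]{BG}. It bounds the speed at which disagreements cross a ball by counting witnesses, on a good event. It then shows that the good event survives a whole time interval of updates, including distant ones. Finally, it runs a quadratic space-time recursion over growing balls. The last two steps use the growth hypothesis. The treelike case~\cite[Sections 5--6]{BG} instead uses censoring, canonical paths, and spatial mixing on trees with random boundary conditions. None of these steps appears below.

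\subsubsection{Contraction over one time interval}
Cut time into intervals of a large constant length. When $p$ is close to $1$, all edges outside a sparse random set $F_k$ are open throughout the $k$-th interval, whatever the initial state. Deleting the giant component of $E\setminus F_k$ breaks $G$ into \emph{holes}, and during the interval the dynamics on each hole is autonomous. So an edge can disagree at the end of the interval only if it lies in $F_k$ and there was a disagreement at that edge or at its hole at the start. By~\eqref{eq:hyp}, the expected number of these possible sources is at most $1/2$.

We would like to conclude that the probability of a disagreement halves. The obstacle is that $F_k$ is correlated with the past, so disagreements could favor large holes. We remove it by enlarging the sets $F_k$ so that they become independent. Holes only grow under this enlargement, and a union bound finishes the proof.

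\subsubsection{Sources of the ingredients}
The comparison with independent percolation after a burn-in, and the observation that the giant component does not transmit disagreements, are from~\cite{BG}. Confining information in each time interval by a percolation read from two consecutive intervals is the scheme of Ganguly and Seo~\cite{GaS}, who used it at \emph{small} $p$ on the torus, building on the information percolation of Lubetzky and Sly~\cite{LS}. Our holes take the place of their subcritical clusters. The enlargement is an elementary instance of the domination of finitely dependent fields by product measures~\cite{LSS}. As in~\cite{BG}, we pass to the SW dynamics by a comparison due to Ullrich~\cite{Ull}; we include a proof. What is new is the combination of holes with independence in time, which reduces the theorem to a first moment.

\section{Notation and preliminaries}

We collect the textbook facts that we use. We identify $\omega\subset E$ with its indicator function, and write $\pi[g]$ for the mean of $g$ under a measure $\pi$.

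\subsection{The random-cluster model}
The random-cluster measure is $\pi(\omega)\propto p^{|\omega|}(1-p)^{m-|\omega|}q^{c(\omega)}$, where $c(\omega)$ counts the components of $(V,\omega)$. Under $\pi$, the probability that $e$ is open given the other edges is $r_e(\omega)$, so the FK dynamics is reversible for $\pi$. Since $q\ge1$,
\begin{equation}\label{eq:phat}
1-r_e(\omega)\le1-\ps\le q(1-p)\,.
\end{equation}
For integer $q\ge2$, the \emph{Edwards--Sokal coupling} $\nu$ is a joint law of $\sigma\sim\mu$ and $\omega\sim\pi$. Its conditional laws, of $\omega$ given $\sigma$ and of $\sigma$ given $\omega$, are the two halves of an SW step; see~\cite[Section 1.4]{Gri}.

\subsection{Mixing times}
The mixing time $\tmix$ is the least number of steps after which the chain is within total variation distance $1/4$ of stationarity from every initial state. It is at most $t$ if copies from any two states can be coupled to agree at step $t$ with probability at least $3/4$. If the transition matrix is reversible for $\mu$ and has norm at most $1-\gamma$ on the mean-zero functions of $L^2(\mu)$, then
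\begin{equation}\label{eq:gap-mix}
\tmix\le\big\lceil\gamma^{-1}\log(4/\min\nolimits_\sigma\mu(\sigma))\big\rceil\,.
\end{equation}
See~\cite[Chapters 5 and 12]{LP}.

\subsection{FK dynamics}
In continuous time, the edges carry independent rate-one Poisson clocks, and each ring carries an independent mark $U$, uniform on $[0,1]$. At a ring of $e$, a chain in state $\omega$ makes $e$ open if $U\le r_e(\omega)$ and closed otherwise. Throughout, $(X_t)$ and $(Y_t)$ are two copies with arbitrary initial states that use the same rings and marks. Once equal, they stay equal. Observed at successive rings, each is the discrete-time FK dynamics.

\section{Confining disagreements to holes}

Given $F\subset E$, call the components of $(V,E\setminus F)$ \emph{clusters}. Let $\cC(F)\subset V$ be the cluster with more than $n/2$ vertices, or $\emptyset$ if there is none.

\begin{definition}
The \emph{hole} $H_v(F)$ is the vertex set of the component of $v$ in the subgraph of $G$ induced by $V\setminus\cC(F)$; it is empty if $v\in\cC(F)$. For an edge $e=\{u,v\}$, let
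\[
N_e(F)=\begin{cases}
\{e\}\cup\{\text{edges with an endpoint in }H_u(F)\cup H_v(F)\}&\text{if }e\in F\,,\\
\emptyset&\text{if }e\notin F\,.
\end{cases}
\]
\end{definition}

As $F$ grows, $\cC(F)$ can only shrink, so $H_v(F)$ and $N_e(F)$ are increasing in $F$. The next proposition says that $N_e(F)$ contains every possible source of a disagreement at $e$. It is deterministic, so $F$ may depend on the rings and marks.

\begin{proposition}\label{prop:confine}
Suppose that $X_t$ and $Y_t$ contain $E\setminus F$ for all $t\in[a,b]$. If $X_a$ and $Y_a$ agree on $N_e(F)$, then $X_b(e)=Y_b(e)$.
\end{proposition}

\begin{proof}
If $e\notin F$, then $e$ is open in both copies. Let $e=\{u,v\}\in F$, and write $N=N_e(F)$, $H=H_u(F)\cup H_v(F)$ and $\cC=\cC(F)$. Since $e\in N$, it suffices to show that each ring in $(a,b]$ preserves agreement on $N$. Only a ring of an edge $f\in N\cap F$ could fail to do so. Let $\omega,\omega'$ be the two states just before such a ring; they agree on $N$ and contain $E\setminus F$. By~\eqref{eq:rule} and symmetry, it is enough to show that if a path in $\omega\setminus\{f\}$ joins the endpoints of $f$, then they are also joined in $\omega'\setminus\{f\}$.

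The edges of the path that lie in $N$ are open in $\omega'$. Consider a maximal segment of the path made of edges outside $N$. Each of its two ends belongs to an edge of $N$, namely $f$ or the adjacent edge of the path. By the definition of a hole, all edges of $N$ have their endpoints in $H\cup\cC$, whereas edges outside $N$ do not meet $H$. So both ends lie in $\cC$, and the segment can be replaced by a path in $E\setminus F\subset\omega'\setminus\{f\}$. Doing this for every segment gives the required connection.
\end{proof}

We next show that $N_e(F)$ is small on average when $F$ is sparse. This is the only use of~\eqref{eq:hyp}.

\begin{lemma}\label{lem:mean}
Assume~\eqref{eq:hyp}, and let $M=1+34\Delta\chi$. Then $\E_s|N_e|\le Ms/\theta$ for all $e\in E$ and $s\in[0,\theta]$.
\end{lemma}

\begin{proof}
We claim that for every $F$ and $v$,
\begin{equation}\label{eq:hole}
|H_v|\le L_v+\frac{16}{n}\sum_{w\in V}L_w\,.
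\end{equation}
A nonempty hole is a connected union of clusters, each of size at most $n/2$, and every union of clusters has its boundary in $F$. So $|H_v|\le L_v$ if $|H_v|\le n/2$. Otherwise, $H_v$ contains a connected union of clusters $A$ with $n/4<|A|\le n/2$. Indeed, either one of its clusters has more than $n/4$ vertices, or we can start from any of them and add adjacent ones until the size first exceeds $n/4$. Then $\sum_wL_w\ge|A|^2>n^2/16$, so the right side of~\eqref{eq:hole} exceeds $n$. This proves the claim.

By~\eqref{eq:hyp} and~\eqref{eq:hole}, $\E_\theta|H_v|\le17\chi$, and hence $\E_\theta|N_e|\le M$. Since $N_e$ is increasing, and is empty unless $e\in F$,
\[
\E_s|N_e(F)|=s\,\E_s|N_e(F\cup\{e\})|\le s\,\E_\theta|N_e(F\cup\{e\})|=\frac s\theta\,\E_\theta|N_e(F)|\le\frac{Ms}{\theta}\,.\qedhere
\]
\end{proof}

\section{Fast mixing of the FK dynamics}

From now on we assume~\eqref{eq:hyp} and take $p\in[p_0,1)$, where
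\begin{equation}\label{eq:constants}
\epsilon=\frac{\theta}{4M}\,,\qquad T=\log\frac{2}{\epsilon^2}\,,\qquad p_0=1-\frac{\epsilon^2}{2qT}\,.
\end{equation}
Implicit constants depend only on $\Delta,q,\theta,\chi$. Both parts of Theorem~\ref{thm:main} rest on the following estimate.

\begin{proposition}\label{prop:decay}
For every edge $e$ and integer $k\ge1$, we have $\Pr(X_{kT}(e)\ne Y_{kT}(e))\le2^{1-k}$.
\end{proposition}

\begin{proof}
Let $B_k$ be the set of edges that, during $((k-1)T,kT]$, either have no ring or have a ring with mark $U>\ps$. The sets $B_1,B_2,\dots$ are independent with common law $\Ber(b)$, where by~\eqref{eq:phat} and~\eqref{eq:constants},
\[
b\le\exp(-T)+T(1-\ps)\le\epsilon^2\,.
\]
A ring with $U\le\ps$ opens its edge in both copies. So for $k\ge2$, every edge outside $B_{k-1}\cup B_k$ is open in both copies throughout $[(k-1)T,kT]$.

The unions $B_{k-1}\cup B_k$ are dependent, because each $B_k$ is used twice. To separate the two uses, write
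\[
B_k=B_k'\cap B_k''\,,\qquad\text{where $B_1',B_1'',B_2',B_2'',\dots$ are independent with law }\Ber(\sqrt b)\,.
\]
This is possible because the intersections have the law of $(B_k)_k$: sample the primed sets first, and then sample the rings and marks conditionally on $(B_k)_k$. For $k\ge2$, define
\[
F_k=B_{k-1}''\cup B_k'\ \supset\ B_{k-1}\cup B_k\,.
\]
No primed set is used twice. Hence $F_2,F_3,\dots$ are \emph{independent}, with law $\Ber(s)$ for some $s\le2\epsilon\le\theta$. Lemma~\ref{lem:mean} gives $\E|N_e(F_k)|\le2\epsilon M/\theta=1/2$.

Now set
\[
S_1=E\,,\qquad S_k=\{e\in E:\ N_e(F_k)\cap S_{k-1}\ne\emptyset\}\quad\text{for }k\ge2\,.
\]
By induction, using Proposition~\ref{prop:confine} with $F=F_k$ on $[(k-1)T,kT]$, the configurations $X_{kT}$ and $Y_{kT}$ agree outside $S_k$. The set $S_{k-1}$ is a function of $F_2,\dots,F_{k-1}$, so it is independent of $F_k$. Therefore
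\[
\Pr(e\in S_k)\le\sum_{f\in E}\Pr\big(f\in N_e(F_k)\big)\,\Pr(f\in S_{k-1})\le\frac12\max_{f\in E}\Pr(f\in S_{k-1})\,.
\]
Iterating gives $\Pr(e\in S_k)\le2^{1-k}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}(2)}}]
Let $k=\lceil\log_2(16m)\rceil$. By Proposition~\ref{prop:decay}, $\Pr(X_{kT}\ne Y_{kT})\le m2^{1-k}\le1/8$. The number of rings up to time $kT$ has mean $mkT$, so it exceeds $8mkT$ with probability at most $1/8$. The discrete-time chains thus agree after $\lceil8mkT\rceil$ steps with probability at least $3/4$. Since $m\le\Delta n/2$, we get $\tmix=O(n\log n)$.
\end{proof}

\section{Fast mixing of the SW dynamics}

Let $q\ge2$ be an integer. Let $\lambda$ be the spectral gap of the continuous-time FK dynamics, and put $\nabla_eg(\omega)=g(\omega\cup\{e\})-g(\omega\setminus\{e\})$. The variational formula for $\lambda$ gives
\begin{equation}\label{eq:poincare}
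\lambda\,\Var_\pi(g)\le\sum_{e\in E}\pi\big[r_e(1-r_e)(\nabla_eg)^2\big]\qquad\text{for all }g\,.
\end{equation}
The following is a form of Ullrich's comparison~\cite{Ull}.

\begin{lemma}\label{lem:compare}
The SW transition matrix has norm at most $1-\lambda/(qm)$ on the mean-zero functions of $L^2(\mu)$.
\end{lemma}

\begin{proof}
Define $K:L^2(\pi)\to L^2(\mu)$ by $Kg(\sigma)=\nu[g(\omega)\mid\sigma]$. Its adjoint $K^*$ is conditional expectation given $\omega$. Both preserve means, and the SW transition matrix is $KK^*$. Given $\sigma$, the edges are independent, and $e$ is open with probability $p\,\mathbf 1\{e\text{ is monochromatic}\}$. Further conditioning reduces the expected variance, so for every $e$,
\begin{align*}
\|g\|^2-\|Kg\|^2=\nu[\Var(g\mid\sigma)]&\ge\nu[\Var(g\mid\sigma,\omega\setminus\{e\})]\\
&=(1-p)\,\nu\big[p\,\mathbf 1\{e\text{ is monochromatic}\}(\nabla_eg)^2\big]\\
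&=(1-p)\,\pi\big[\omega(e)(\nabla_eg)^2\big]=(1-p)\,\pi\big[r_e(\nabla_eg)^2\big]\,.
\end{align*}
Here we used that $\nabla_eg$ does not depend on $\omega(e)$. By~\eqref{eq:phat}, $1-p\ge(1-r_e)/q$. Averaging over $e$ and applying~\eqref{eq:poincare} gives $\|Kg\|^2\le(1-\lambda/(qm))\|g\|^2$ for mean-zero $g$, which proves the lemma.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}(1)}}]
Let $g$ be an eigenfunction of the FK generator with eigenvalue $-\lambda$, and choose initial states with $g(X_0)\ne g(Y_0)$. By Proposition~\ref{prop:decay},
\[
\exp(-\lambda kT)\,|g(X_0)-g(Y_0)|=\big|\E[g(X_{kT})-g(Y_{kT})]\big|\le2\|g\|_\infty\,m\,2^{1-k}\,.
\]
Letting $k\to\infty$ shows that $\lambda\ge(\log2)/T$. Also $\mu(\sigma)\ge q^{-n}\exp(-\beta m)$ for all $\sigma$, and $\beta\ge1$ by~\eqref{eq:constants}. So Lemma~\ref{lem:compare} and~\eqref{eq:gap-mix} give $\tmix=O(\beta n^2)$.

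It remains to cover $\beta$ growing faster than $\log n$, an easy regime that was also treated by Huber~\cite{Hub}. Let $t=1+\lceil q\log(16m)\rceil$. If $\beta\le\log(16mt)=O(\log n)$, the bound above suffices. Otherwise, the first $t$ steps can be coupled to agree with those of the SW dynamics at $p=1$, except with probability $mt(1-p)\le1/16$. At $p=1$, a monochromatic edge stays monochromatic, and any other edge becomes so with probability $1/q$ in each step. As $G$ is connected, the coloring after $t-1$ steps is constant except with probability $m(1-1/q)^{t-1}\le1/16$, and the next step makes its color uniform. Hence, from every initial state, the law at step $t$ of the original chain is within $1/8$ of the uniform law on constant colorings. By stationarity the same holds for $\mu$, so $\tmix\le t=O(\log n)$.
\end{proof}

\end{document}
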